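# Classification and Exact Solution of Closures for the Direct Correlation Function Integrals of Multicomponent Mixtures

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The direct correlation function integrals of a binary mixture can be calculated from pure fluid data once a closure expresses the unlike integral through the two like integrals. With three or more components, the closures and the exact thermodynamic relations form an overdetermined system. We determine all increasing closures, linear or nonlinear and with arbitrary density dependence, for which this system leaves the like integrals free. After subtraction of a reference free energy there are exactly three: a geometric mean, a balanced arithmetic mean, and an ordered arithmetic mean in which all pairs share one weight.

The geometric closure and the two arithmetic closures with constant weights are solved exactly from pure fluid isotherms, for any number of components, and the solutions are proved to be unique. A sharp error bound is given for the balanced closure. It is also shown that no state-independent closure is exact for hard spheres of three different diameters.

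## INTRODUCTION

The solution theory of Kirkwood and Buff (1951) gives the properties of a mixture in terms of the fluctuation integrals $G_{ij}$, or equivalently the direct correlation function integrals $C_{ij}$ (O'Connell 1971). Lepori et al. (1990) joined two exact differential relations among the $C_{ij}$ of a binary mixture with a closure for $C_{12}$. They proposed

$$C_{12}=\alpha_{21}C_{11}+\alpha_{12}C_{22},\qquad C_{12}^2=\beta C_{11}C_{22}, \tag{1}$$

and a sum of these two means. According to their account, the binary problem was solved for $\alpha_{12}\alpha_{21}=1/4$ and for $\beta=1$ (Hamad and Mansoori 1989). For other weights they obtained explicit formulas by neglecting the pressure dependence of the $C_{ij}$. They regarded the extension to more components as routine, and left the exact closure as an open question.

Later work added a further closure and pressure-dependent coefficients (Hamad et al. 1992), and closures for other pair correlation integrals (Hamad 1997). The binary theory is reviewed by Matteoli et al. (2000). Consistency conditions have also been used to restrict hard-sphere free energies (Santos 2012), and combining rules for osmotic virial coefficients have been derived from a solution model (Binyaminov and Elliott 2023). To our knowledge, it has not been determined which closures can be used with more than two components. This paper answers that question and solves the resulting equations. The solution includes the binary weights for which only the approximate formulas were available.

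The method is the classical comparison of third derivatives in an overdetermined system, which Cartan (1911) applied to second-order equations in three variables. One step uses the algebraic conditions for a Hessian to be diagonal in a given frame (Jenssen and Kogan 2012). Another uses the flatness of level sets for a Hessian of rank one (Hartman and Nirenberg 1959). The forms needed here are derived below.

## THEORY OF CALCULATING $C_{ij}$'S FOR $n$ COMPONENTS

Fix the temperature, and write $\rho=(\rho_1,\dots,\rho_n)$ and $\partial_i=\partial/\partial\rho_i$. Let $\Psi=-A^{\rm res}/VkT$, where $A^{\rm res}$ is the residual Helmholtz energy. Then

$$C_{ij}=\partial_i\partial_j\Psi,\qquad p/kT=\textstyle\sum_i\rho_i+\Psi-\rho\cdot\nabla\Psi,\qquad G=(1-C\,\mathrm{diag}\,\rho)^{-1}C. \tag{2}$$

The exact relations are $\partial_kC_{ij}=\partial_jC_{ik}$. Locally they are equivalent to the existence of $\Psi$.

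A closure is a set of smooth relations, one for each pair,

$$C_{ij}=\Phi_{ij}(C_{ii},C_{jj};\rho,p),\qquad i\neq j. \tag{3}$$

This includes both general forms considered by Lepori et al. (1990). The like integrals $c_i=C_{ii}$ range over a product $I$ of open intervals. Since $C_{ij}$ is meant to be an average of $c_i$ and $c_j$, we assume throughout that the weights

$$a_{ij}=\partial\Phi_{ij}/\partial c_i,\qquad a_{ji}=\partial\Phi_{ij}/\partial c_j$$

are positive. In the first of Eqs. (1), $a_{12}=\alpha_{21}$ and $a_{21}=\alpha_{12}$.

Eq. (3) imposes $n(n-1)/2$ differential equations on the single function $\Psi$. We call the closure **admissible at a state** if, for every $c\in I$, the smooth local solutions with $C_{ii}=c_i$ at that state realize a nonempty open set of values of $t=(\partial_1C_{11},\dots,\partial_nC_{nn})$.

The meaning of this condition is seen from the virial expansion

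$$C_{ij}=-2B_{ij}-3\textstyle\sum_kB_{ijk}\rho_k-\cdots. \tag{4}$$

At zero density, $c_i=-2B_{ii}$ and $t_i=-3B_{iii}$. Admissibility there means that the closure forces no relation among the second and third virial coefficients of the separate pure fluids. Any method that takes independent pure fluids as its input needs this property. At other states, the condition asks for the same freedom along the $n$ density directions.

## CHOICE OF THE $C_{ij}$ CLOSURE

Let $g(\rho)$ be a fixed smooth reference function, and put

$$C^0_{ij}=\partial_i\partial_jg,\qquad u=\Psi-g,\qquad H_{ij}=C_{ij}-C^0_{ij}=\partial_i\partial_ju.$$

**1) Geometric mean closure:** With a sign $\lambda=\pm1$ and all $\lambda H_{ii}>0$,

$$H_{ij}=\lambda(H_{ii}H_{jj})^{1/2}. \tag{5}$$

Equivalently, $H_{ij}=\lambda w_iw_j$ with all $w_i>0$.

**2) Balanced arithmetic mean closure:** With positive $v_i$ and $\theta=1/2$,

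$$\frac{H_{ij}}{v_iv_j}=\theta\,\frac{H_{ii}}{v_i^2}+(1-\theta)\,\frac{H_{jj}}{v_j^2},\qquad i<j. \tag{6}$$

The vector $v$ may depend on $\rho$, provided that it is the normal field of a one-parameter family of hyperplanes.

**3) Ordered arithmetic mean closure:** Eq. (6) holds with $1/2<\theta<1$, for some numbering of the components. Define

$$q=(1-\theta)/\theta,\qquad \tau_1=qv_1/v_n,\qquad \tau_a=v_a/v_{a-1}\quad(a\ge2).$$

Both $\theta$ and $v$ may depend on $\rho$, provided that there are local coordinates $s_1,\dots,s_n$ and functions $X_a$ of one variable with

$$\rho_a=s_a-X_{a+1}(s_{a+1}),\qquad \tau_a=X_a'(s_a), \tag{7}$$

where the indices are taken modulo $n$.

Constant $v$ and $\theta$ always satisfy the provisos in closures 2 and 3. The following two results show that the list is complete.

**Result 1.** *Let $n\ge3$, and let Eq. (3) be admissible at a state $(\rho,p)$. At that state, as a function of the like integrals, it has the form (5) or (6), with $C^0$, $v$ and $\theta$ independent of $c$. In particular, a state-independent closure that is admissible at zero density is one of closures 1–3, with quadratic $g$ and constant $v$ and $\theta$.*

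**Result 2.** *Let $n\ge3$, and let $\Phi_{ij}(c_i,c_j;\rho)$ be admissible at every point of an open set $U$ of densities. Near each point of an open dense subset of $U$, it is one of closures 1–3. Conversely, each of these closures is admissible.*

<u>Derivation of Result 1:</u> Two solutions with the same state and the same $c$ have the same $C_{ij}$. By Eq. (2) they also have the same $\partial_kp$. Differentiate Eq. (3) for both solutions and subtract. The difference $Q_{ijk}$ of their third derivatives is totally symmetric and satisfies

$$Q_{ijk}=a_{ij}Q_{iik}+a_{ji}Q_{jjk}\qquad(i\ne j,\ \text{all }k). \tag{8}$$

By admissibility and linearity, Eq. (8) has a symmetric solution for every choice of the diagonal entries $Q_{iii}$.

Choose $Q_{iii}=1$ for one index $i$, and let the other diagonal entries vanish. Put $\kappa_{ij}=a_{ij}a_{ji}$. The cases $k=i$ and $k=j$ of Eq. (8) give

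$$(1-\kappa_{ij})Q_{iij}=a_{ij},\qquad Q_{ijj}=a_{ij}Q_{iij}.$$

Hence no $\kappa_{ij}$ equals 1. For distinct $j,k\neq i$, the same two equations then give $Q_{jjk}=Q_{jkk}=0$. Calculating $Q_{ijk}$ from the pairs $ij$, $ik$ and $jk$ in turn, we find

$$\frac{a_{ij}a_{ik}}{1-\kappa_{ik}}=\frac{a_{ij}a_{ik}}{1-\kappa_{ij}}=\frac{a_{jk}a_{ij}^2}{1-\kappa_{ij}}+\frac{a_{kj}a_{ik}^2}{1-\kappa_{ik}}. \tag{9}$$

The first equality shows that all pairs have the same value $\kappa_{ij}=\kappa$. With $z_{ijk}=a_{ij}a_{jk}/a_{ik}$, the second equality and the definition of $\kappa$ give

$$z_{ijk}+z_{ikj}=1,\qquad z_{ijk}z_{ikj}=\kappa. \tag{10}$$

Therefore $\kappa\le1/4$. Each $z_{ijk}$ equals $\theta$ or $1-\theta$, where $\theta(1-\theta)=\kappa$ and $1/2\le\theta<1$.

Set $v_1=1$ and $v_j=a_{1j}/\theta$. For $j,k\neq1$ we have $a_{jk}=z_{1jk}v_k/v_j$. Thus for every pair, including those that contain component 1, the numbers $a_{jk}v_j/v_k$ and $a_{kj}v_k/v_j$ are $\theta$ and $1-\theta$ in some order.

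If $\theta>1/2$, say that $j$ precedes $k$ when the first of these numbers is $\theta$. A cycle of three indices would give $z_{ijk}=\theta^2/(1-\theta)>\theta$, which is impossible. Precedence is therefore a linear order. After renumbering,

$$a_{ij}=\theta v_j/v_i,\qquad a_{ji}=(1-\theta)v_i/v_j\qquad(i<j). \tag{11}$$

It remains to find how the weights depend on $c$. Since $n\ge3$, every index $l$ is absent from some pair, so $\kappa$ is independent of $c_l$. The $z_{ijk}$ are continuous and take at most two values, so they too are constant on $I$.

Fix $c^*\in I$, and let $a^*_{ij}$ and $v_i$ denote the values there. The ratios $\omega_{ij}(c_i,c_j)=a_{ij}/a^*_{ij}$ satisfy $\omega_{ij}\omega_{ji}=1$ and $\omega_{ij}\omega_{jk}=\omega_{ik}$. It follows that $h_j(c_j)=\omega_{kj}(c_k^*,c_j)$ does not depend on the choice of $k\ne j$, and that $\omega_{ij}=h_j/h_i$. Equality of the mixed second derivatives of $\Phi_{ij}$ now reads

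$$a^*_{ij}\,(h_j^2)'(c_j)=a^*_{ji}\,(h_i^2)'(c_i). \tag{12}$$

The two sides depend on different variables, so each $m_i=(h_i^2)'$ is constant. Either all the $m_i$ vanish or none does.

If all vanish, the weights (11) are constant. This is Eq. (6), with the constants of integration placed in $C^0$.

If none vanishes, Eq. (12) gives $a^*_{ij}/a^*_{ji}=m_i/m_j$, and so

$$\frac{z_{ijk}}{z_{ikj}}=\frac{a^*_{ij}a^*_{jk}a^*_{ki}}{a^*_{ji}a^*_{kj}a^*_{ik}}=1.$$

Hence $\theta=1/2$, and $m_iv_i^2$ has a common value $\mu\neq0$. Put $\lambda=\operatorname{sign}\mu$ and $w_i=v_ih_i|\mu|^{-1/2}$. Then $c_i=C^0_{ii}+\lambda w_i^2$ for a constant $C^0_{ii}$, and

$$a_{ij}=\frac{w_j}{2w_i}=\frac{\partial(\lambda w_iw_j)}{\partial c_i}.$$

Integration gives Eq. (5), and Result 1 is proved.

<u>Derivation of Result 2:</u> The sets on which $m_1\ne0$ and on which $\kappa<1/4$ are open and disjoint. Together with the interior of the remainder, they form an open dense subset of $U$. On each of the three sets, the parameters found above are locally smooth in $\rho$. Below, $Q$ is the tensor of third derivatives of a solution, and $\nabla_Z$ is the ordinary derivative along $Z$.

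*Geometric case.* Here $C=E(\rho)+\lambda ww^T$, and we must show that $E$ is a Hessian. For $X,Y,Z$ orthogonal to $w$, we have $Q(X,Y,Z)=(\nabla_ZE)(X,Y)$. Therefore

$$R(X,Y,Z)=(\nabla_XE)(Y,Z)-(\nabla_YE)(X,Z)$$

vanishes on such vectors.

At a given density, $w$ ranges over an open set. Since $n\geq3$, the pairs $(X,Y)$ orthogonal to some such $w$ contain an open set. The polynomial $R(X,Y,X)$ therefore vanishes identically. As $R$ is also antisymmetric in its first two arguments, it is totally antisymmetric. Its cyclic sum is zero by definition, so $R=0$. Thus $\partial_kE_{ij}$ is totally symmetric, and locally $E_{ij}=\partial_i\partial_jg$.

Conversely, let $x=\rho-\rho^0$ and let $b$ be any vector. The function

$$u=\frac{(w\cdot x)^2}{2(\lambda-b\cdot x)}$$

solves Eq. (5) near $\rho^0$. It has $H_{ii}=\lambda w_i^2$ and $\partial_iH_{ii}=3b_iw_i^2$ at $\rho^0$, which proves admissibility.

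In the two arithmetic cases, take any one local solution as $g$. The closure for $u=\Psi-g$ is then the homogeneous Eq. (6). At each density, the Hessians of its solutions fill an open subset of the $n$-dimensional space defined by that equation.

*Balanced case.* Eq. (6) is equivalent to $H=vw^T+wv^T$ for some vector $w$. This means that $H$ vanishes on the hyperplane orthogonal to $v$. For vector fields $X,Y,Z$ orthogonal to $v$, put

$$K(Z,X)=v\cdot\nabla_ZX=-X\cdot\nabla_Zv.$$

Differentiating $H(X,Y)=0$ along $Z$ gives

$$Q(X,Y,Z)=-K(Z,X)\,w\cdot Y-K(Z,Y)\,w\cdot X.$$

The identity $Q(X,Y,X)=Q(X,X,Y)$ becomes

$$K(X,X)\,w\cdot Y+[K(X,Y)-2K(Y,X)]\,w\cdot X=0.$$

Since $n\geq3$, we may take $X$ and $Y$ linearly independent. Then $w\cdot X$ and $w\cdot Y$ vary independently, so $K$ is antisymmetric and $K(X,Y)=2K(Y,X)$. Hence $K=0$.

By the Frobenius theorem, $v$ is normal to a family of hypersurfaces. Because $K=0$, its direction is constant on each of them, so they are hyperplanes. The solutions $u$ are precisely the functions that are affine on each hyperplane.

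Conversely, label the hyperplanes by $s$, with $s=0$ and $\nabla s=v$ at $\rho^0$. Then $u=(w\cdot x)s+(b\cdot x)s^2$ is a solution. At $\rho^0$ it has $H_{ii}=2v_iw_i$, and $b$ contributes $6b_iv_i^2$ to $t_i$. This proves admissibility.

*Ordered case.* Let $e_a$ be the coordinate unit vectors, with $e_0=e_n$. Define

$$\xi^a=(qv_1,\dots,qv_{a-1},v_a,\dots,v_n),\qquad \eta_a=e_a-\tau_ae_{a-1}. \tag{13}$$

Direct calculation gives $\xi^b\cdot\eta_a=(1-q)v_a\delta_{ab}$, so both families are bases. Each matrix $\xi^a(\xi^a)^T$ satisfies Eq. (6), because $\theta q^2+1-\theta=q$. These $n$ matrices therefore span the space defined by Eq. (6). The closure is thus equivalent to

$$H(\eta_a,\eta_b)=0\qquad(a\neq b). \tag{14}$$

Write $\nabla_{\eta_a}\eta_b=\sum_d\Gamma_{ab}^d\eta_d$ and $\beta_a=H(\eta_a,\eta_a)$. For distinct $a,b,d$, differentiate Eq. (14) for the pair $ab$ along $\eta_d$, and for the pair $bd$ along $\eta_a$. This gives

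$$-Q(\eta_a,\eta_b,\eta_d)=\Gamma_{da}^b\beta_b+\Gamma_{db}^a\beta_a=\Gamma_{ab}^d\beta_d+\Gamma_{ad}^b\beta_b.$$

The $\beta$'s vary independently, so $\Gamma_{ab}^d=0$.

Now $\nabla_{\eta_a}\eta_b=-(\nabla_{\eta_a}\tau_b)\,e_{b-1}$. The vector $e_{b-1}$ has a nonzero component along every $\eta_d$, because all entries of $\xi^d$ are positive. Hence $\nabla_{\eta_a}\tau_b=0$ and $\nabla_{\eta_a}\eta_b=0$ for $a\ne b$.

The fields $\eta_a$ therefore commute. There are coordinates with $\eta_a=\partial/\partial s_a$, in which $\tau_a$ depends only on $s_a$. Integrating $\partial\rho/\partial s_a=\eta_a$ gives Eq. (7). In these coordinates Eq. (14) reads $\partial^2u/\partial s_a\partial s_b=0$, so the general solution is

$$u=\textstyle\sum_aF_a(s_a). \tag{15}$$

Conversely, under Eq. (7) every function (15) is a solution. The $F_a''$ realize arbitrary $\beta_a$, and hence arbitrary $c$. The $F_a'''$ enter $t_i$ through the matrix $(\xi^a_i)^3$, up to a nonzero factor for each $a$. This matrix is invertible, since it is Eq. (13) with $q^3$ and $v_i^3$ in place of $q$ and $v_i$. Thus $t$ is arbitrary too, and Result 2 is proved.

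## TEST OF $C_{ij}$ CLOSURES

1) <u>Hard-Sphere Mixtures:</u> A closure with unrestricted density dependence can be made exact trivially, by taking the true $\Psi$ as the reference function. Without such dependence the situation is different, even if the closure is tailored to the mixture.

**Result 3.** *For additive hard spheres with three distinct diameters $\sigma_1,\sigma_2,\sigma_3$, no differentiable function $\Phi$ satisfies $C_{12}=\Phi(C_{11},C_{22})$ at all sufficiently small densities.*

To prove this we use the exact third virial coefficients (Kihara and Miyoshi 1975). They can be written as

$$3B_{ijk}=(\pi/6)^2(\sigma_i\sigma_j\sigma_k)^3\,W(1/\sigma_i,1/\sigma_j,1/\sigma_k),$$

where $W(x,y,z)=(x+y+z)^3+3xyz$. Let $x,y,z$ be the three inverse diameters.

By Eq. (4), a closure would make the vectors $(B_{11k})$, $(B_{12k})$ and $(B_{22k})$, $k=1,2,3$, linearly dependent. The determinant with rows $W(x,x,\zeta)$, $W(x,y,\zeta)$, $W(y,y,\zeta)$ and columns $\zeta=x,y,z$ would then vanish. Expansion shows that it equals

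$$-9(y-x)^4(z-x)(z-y)\left[(x+y)(x^2+14xy+y^2)+z(3x^2+13xy+3y^2)\right].$$

This is nonzero for distinct positive $x,y,z$, which proves Result 3.

2) <u>Real Mixtures:</u> By Eq. (9), the product $\alpha_{12}\alpha_{21}$ must be the same for all pairs in a mixture. The weights fitted at 25 °C by Lepori et al. (1990, Table 6) give 0.168 for water + methanol and 0.127 for water + ethanol. No choice of methanol + ethanol closure can complete these two to an admissible ternary closure.

Their nonlinear closures are also settled by Result 1. The second of Eqs. (1) has $\kappa=\beta/4$, so it extends to three components only if $\beta=1$. Their sum of the two means has

$$\kappa=(\alpha_{21}+\gamma J/2)(\alpha_{12}+\gamma/2J),\qquad J=(C_{22}/C_{11})^{1/2},\quad \gamma^2=\beta.$$

This is constant only if one of the two means is absent. A proper combination of them therefore never extends.

## CALCULATION OF MIXTURE $C_{ij}$'S FROM PURE FLUID DATA

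In this section $n\ge2$, the parameters $v$ and $\theta$ are constant, and $g$ is arbitrary. We normalize $g$ so that it vanishes with its gradient at $\rho=0$. The pure fluid isotherms determine the functions $u_i(r)=u(re_i)$, which we assume to be twice continuously differentiable. They satisfy $u_i(0)=u_i'(0)=0$.

For the arithmetic closures, put $y_i=v_i\rho_i$ and $P_i(y)=u_i(y/v_i)$. Let $\Omega$ be a region $\rho_i\geq0$, $\sum_iy_i\le Y$, where all the $P_i$ are known on $[0,Y]$.

For the geometric closure, assume $\lambda u_i''>0$. Define the increasing function $r_i(\Pi)$, for $0\le\Pi\le\bar\Pi$, by

$$\lambda\,[r_iu_i'(r_i)-u_i(r_i)]=\Pi. \tag{16}$$

Let $\Omega$ be the region $\rho_i\ge0$, $\sum_i\rho_i/r_i(\bar\Pi)\le1$.

**Result 4.** *Each closure has exactly one twice continuously differentiable solution on $\Omega$ with the given pure fluid values. The solutions are Eqs. (17), (19) and (21) below.*

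1) <u>Ordered closure:</u> Define

$$s_a=q\sum_{i<a}y_i+\sum_{i\ge a}y_i\quad(1\le a\le n+1),\qquad S_i(y)=\sum_{k=0}^\infty P_i(q^ky).$$

Thus $s_a=\xi^a\cdot\rho$, where $\xi^{n+1}=q\xi^1$. The solution is

$$\Psi=g+\sum_{i=1}^n\left[S_i(s_i)-S_i(s_{i+1})\right], \tag{17}$$

$$C_{jk}=C^0_{jk}+\sum_{i=1}^n\left[\xi^i_j\xi^i_k\,S_i''(s_i)-\xi^{i+1}_j\xi^{i+1}_k\,S_i''(s_{i+1})\right]. \tag{18}$$

The series and its first two derivatives converge uniformly, with terms of order $q^{2k}$. Eq. (18) satisfies the closure by the calculation following Eq. (13). On axis $i$, we have $s_a=y_i$ for $a\le i$ and $s_a=qy_i$ for $a>i$. Only the $i$-th bracket in Eq. (17) survives there, and it equals $P_i(y_i)$.

For uniqueness, note that $\Omega$ is convex, so the difference of two solutions has the form (15) on all of $\Omega$. Its vanishing on the axes gives

$$\sum_{a\le i}F_a(y)+\sum_{a>i}F_a(qy)=0\qquad(i=1,\dots,n).$$

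Subtracting consecutive equations gives $F_a(y)=F_a(qy)$ for $a\ge2$. Subtracting the last equation at $qy$ from the first at $y$ gives the same for $a=1$. By iteration and continuity at zero, each $F_a$ is constant. The difference therefore vanishes.

2) <u>Balanced closure:</u> Put $s=\sum_iy_i$ and $A_i(s)=P_i(s)/s$. A solution $u$ is affine on each simplex of constant $s$, so it is fixed by its values at the vertices. This gives

$$\Psi=g+\sum_iy_iA_i(s), \tag{19}$$

$$C_{jk}=C^0_{jk}+v_jv_k\Big[A_j'(s)+A_k'(s)+\sum_iy_iA_i''(s)\Big]. \tag{20}$$

Eq. (20) satisfies Eq. (6). It is continuous at the origin, because $A_i'\to P_i''(0)/2$ and $sA_i''\to0$.

3) <u>Geometric closure:</u> For $\rho\neq0$, let $\Pi(\rho)$ be the unique root of $\sum_i\rho_i/r_i(\Pi)=1$. The solution is

$$\Psi=g+\sum_i\rho_i\,u_i(r_i)/r_i, \tag{21}$$

$$C_{jk}=C^0_{jk}+\Big[r_jr_k\sum_i\frac{\rho_i}{r_i^3\,u_i''(r_i)}\Big]^{-1}. \tag{22}$$

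To verify this, observe that Eq. (16) gives $d(u_i/r_i)=-\lambda\Pi\,d(1/r_i)$. The equation for $\Pi$ gives $\sum_i\rho_i\,\partial_j(1/r_i)=-1/r_j$. Together they yield $\partial_ju=u_j'(r_j)$. A second differentiation, with $dr_i/d\Pi=\lambda/(r_iu_i'')$, yields Eq. (22), which satisfies Eq. (5). Since $r_i^2|u_i''(r_i)|/2\Pi\to1$ as $\Pi\to0$, Eq. (22) is continuous at the origin.

For uniqueness, let $u$ be any solution, with Hessian $\lambda ww^T$. Put $\tilde\Pi=\lambda(\rho\cdot\nabla u-u)$. Then $\nabla\tilde\Pi=(w\cdot\rho)w$, so $\tilde\Pi$ increases strictly along rays from the origin, and $\nabla u$ is locally a function $M(\tilde\Pi)$. Differentiating $\tilde\Pi=\lambda(\rho\cdot M-u)$ gives $\lambda\,\rho\cdot M'(\tilde\Pi)=1$. Each connected level set therefore lies in a hyperplane, and $u$ is affine on it.

Let $\Pi_0$ be the minimum of $\tilde\Pi$ on the outer face of $\Omega$. The values at the vertices show that $\Pi_0\le\bar\Pi$. A level $0<\Pi<\Pi_0$ meets every ray exactly once. It is therefore connected, and must be the simplex with vertices $r_i(\Pi)e_i$. By continuity, $\tilde\Pi=\Pi_0$ on the corresponding simplex for $\Pi_0$.

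If $\Pi_0<\bar\Pi$, the whole outer face lies beyond that simplex, and so has $\tilde\Pi>\Pi_0$. This is a contradiction. The simplices thus fill $\Omega$, and $u$ is given by Eq. (21). This completes the proof of Result 4.

## RESULTS AND DISCUSSION

Eqs. (18), (20) and (22), with Eq. (2), give all the $C_{ij}$ and $G_{ij}$ of an $n$-component mixture. Even a quadratic $g$ supplies one free constant for each pair. These constants can be chosen to reproduce all cross second virial coefficients.

For a binary mixture, Eq. (17) solves the first of Eqs. (1) for all positive weights with $\alpha_{12}\alpha_{21}<1/4$. One takes $g=0$, $\theta(1-\theta)=\alpha_{12}\alpha_{21}$ and $v_2/v_1=\alpha_{21}/\theta$. Every pair of weights in Table 6 of Lepori et al. (1990) lies in this range, and no assumption about pressure dependence is needed. For $n=2$ and $g=0$, Eqs. (19) and (21) are the two cases treated by Hamad and Mansoori (1989).

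Two familiar constructions appear as special cases. Eq. (19) with $g=0$ averages the pure residual Helmholtz energies at a common packing fraction, as in the reference mixture of Péneloux et al. (1989). With quadratic $g$ and $v_i$ equal to the covolumes, it is exact for the van der Waals mixture with arbitrary attraction parameters.

For the second case, let $\rho_t=\sum_i\rho_i$, and take $\lambda=-1$ and

$$g=\rho_t\ln\rho_t-\rho_t\,g^E(x)/kT,$$

where $g^E$ is an excess Gibbs energy per molecule that depends only on the mole fractions. Then $\Pi=p/kT$, and the equation for $\Pi$ states that volumes are additive. Eq. (21) becomes the corresponding activity coefficient model. This $g$ is singular at zero density, but the verification of Eq. (22) is local, and holds on any common pressure range in which the pure fluids are mechanically stable. Result 2 shows that the geometric family to which these models belong is the only admissible family that is nonlinear in the like integrals.

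The error of the balanced closure can be bounded in terms of its defect. Let $\Psi^*$ describe the true mixture, and let $H^*$ be the Hessian of $\Psi^*-g$. Suppose that on $\Omega$

$$m_{ij}\le H^*_{ij}-\frac{v_j}{2v_i}H^*_{ii}-\frac{v_i}{2v_j}H^*_{jj}\le M_{ij}$$

for constants $m_{ij}$ and $M_{ij}$. Then Eq. (19) satisfies

$$\sum_{i<j}m_{ij}\rho_i\rho_j\le\Psi^*-\Psi\le\sum_{i<j}M_{ij}\rho_i\rho_j. \tag{23}$$

Indeed, $\Psi^*-\Psi-\sum_{i<j}M_{ij}\rho_i\rho_j$ vanishes on the axes and is convex along every direction $e_i/v_i-e_j/v_j$. From a point where $\rho_i$ and $\rho_j$ are both positive, one can move along this line until one of them vanishes, ending at a value that is no smaller. Repetition leads to an axis and proves the upper bound. The lower bound follows in the same way. Both are equalities when the defects are constant and equal to the stated bounds. Eq. (23) is a bound of the kind known for linear interpolation on a simplex (Waldron 1998).

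These results have some limits. Result 1 covers pressure-dependent closures, but Result 2 classifies the state dependence only when it enters through the densities. Eq. (17) samples the pure isotherms at lower densities, so for a liquid it requires an equation of state continued through the two-phase region. No comparison with new measurements or simulations has been made.

## CONCLUSION

The exact relations among the direct correlation function integrals restrict the closure strongly once a third component is present. Among all increasing pairwise closures with arbitrary density dependence, only the geometric, balanced arithmetic and ordered arithmetic means are admissible, each taken relative to a reference free energy. With constant parameters, each determines the mixture uniquely from pure fluid isotherms, by explicit formulas valid for any number of components. An exact state-independent closure does not exist even for ternary hard spheres. The reference function $g$ is therefore the natural place for any further information about unlike interactions.

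## REFERENCES

Binyaminov, H., and Elliott, J. A. W. (1), *J. Chem. Phys.* **159**, 164116 (2023).

Cartan, E., *Bull. Soc. Math. France* **39**, 352 (1911).

Hamad, E. Z., *J. Chem. Phys.* **107**, 6877 (1997).

Hamad, E. Z., El-Nafaty, U. A., and Mansoori, G. A., "Statistical mechanical modeling of associating solutions," *Fluid Phase Equilib.* (1992).

Hamad, E. Z., and Mansoori, G. A. (1989), as cited and summarized by Lepori et al. (1990). See also *J. Phys. Chem.* **94**, 3148 (1990).

Hartman, P., and Nirenberg, L., *Amer. J. Math.* **81**, 901 (1959).

Jenssen, H. K., and Kogan, I. A., "Extensions for systems of conservation laws," *Commun. Partial Differ. Equ.* **37** (2012); arXiv:1103.5250.

Kihara, T., and Miyoshi, K., *J. Stat. Phys.* **13**, 337 (1975).

Kirkwood, J. G., and Buff, F. P., *J. Chem. Phys.* **19**, 774 (1951).

Lepori, L., Matteoli, E., Hamad, E. Z., and Mansoori, G. A., in *Fluctuation Theory of Mixtures*, Taylor & Francis, pp. 175–209 (1990); arXiv:1811.08536.

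Matteoli, E., Hamad, E. Z., and Mansoori, G. A., "Mixtures of dissimilar molecules," Chapter 10 of *Equations of State for Fluids and Fluid Mixtures*, Elsevier (2000).

O'Connell, J. P., *Mol. Phys.* **20**, 27 (1971).

Péneloux, A., Abdoul, W., and Rauzy, E., *Fluid Phase Equilib.* **47**, 115 (1989).

Santos, A., *Phys. Rev. E* **86**, 040102 (2012); arXiv:1208.3089.

Waldron, S., *SIAM J. Numer. Anal.* **35**, 1191 (1998).
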